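\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ol}{\Omega_\ell}
\newcommand{\On}{\Omega_{n\ell}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Optimal convergence rates for coupled local and nonlocal evolution equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
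\maketitle

\begin{abstract}
We study the gradient flow of an energy that is local in an open set and nonlocal in its complement, with the nonlocal kernel concentrated at scale $\eps$. Assuming a measure density condition on the nonlocal region, and no regularity of the interface, we prove convergence to the heat equation for the Cauchy, Neumann and Dirichlet problems. For an interface of codimension $\gamma\in(0,1]$ the error in the $L^2$ operator norm is $O((\eps/\sqrt t)^\gamma)$, and the order in $\eps$ is optimal. In the whole space the geometric condition is also necessary. There we extend the estimate to $L^p$, $1<p<\infty$, and show that it fails at both endpoints. Finally, we obtain the Gaussian profile for large times, with a rate.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35B25, 35B40, 35K05, 45K05.

\section{Introduction and main results}

The heat equation $u_t=\Delta u$ and the nonlocal diffusion equation $u_t=J*u-u$ are the gradient flows of
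$$
\frac12\int|\nabla u|^2\qquad\text{and}\qquad\frac14\iint J(x-y)(u(y)-u(x))^2\dd y\dd x .
$$
One can therefore couple them by using an energy of the first kind in one region and an energy of the second kind in the rest. This model was introduced by G\'arriz, Quir\'os and Rossi \cite{GQR}. They showed that its solutions decay like those of the heat equation \cite[Theorem 1.4]{GQR}, and that they converge to solutions of the heat equation when the kernel is concentrated at a scale $\eps\to0$ \cite[Theorem 1.5]{GQR}. Their argument gives no rate of convergence, and both results rest on an inequality which is proved for a convex local region \cite[Lemma 2.1]{GQR}.

In this paper we find the size of the error, and we remove convexity and smoothness. The relevant quantity is the volume of the part of the local region that lies within distance $\eps$ of the nonlocal one. For a Lipschitz interface the error is exactly of order $\eps$.

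\subsection{The three problems}

Throughout the paper $J\ge0$ is radial, has integral one, is bounded below by a positive constant near the origin, and satisfies $M_2(J)<\infty$, where $M_s(J)=\int J(z)|z|^s\dd z$. For $0<\eps\le1$ we put
$$
j(z)=\alpha\,\eps^{-N-2}J(z/\eps),\qquad \alpha=N/M_2(J),
$$
so that $\int j(z)\,z\otimes z\dd z$ is the identity matrix. (In \cite{GQR} the constant is written $1/M_2(J)$. The factor $N$ is needed for the limit equation to be $u_t=\Delta u$.)

Let $\Omega$ be $\R^N$ (Cauchy problem) or a bounded Lipschitz domain (Neumann and Dirichlet problems). Let $\Ol\subset\Omega$ be open, $\On=\Omega\setminus\Ol$ and $\Gamma=\Omega\cap\partial\Ol$. Put $\cO=\Omega$ for the Neumann problem and $\cO=\R^N$ for the other two. Functions on $\Omega$ are extended by zero unless otherwise stated. The energy is $\frac12a(u,u)$, where
$$
a(u,v)=\int_{\Ol}\nabla u\cdot\nabla v+\int_{\On}\int_{\cO}j(x-y)(u(y)-u(x))(v(y)-v(x))\dd y\dd x+\kappa(u,v)
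$$
is defined on $\cH=\{u\in L^2(\Omega):u\in H^1(\cO\setminus\overline{\On})\}$. The term $\kappa$ is zero except in the Dirichlet problem, where
$$
\kappa(u,v)=\sigma\int_{\Ol}\int_{\R^N\setminus\Omega}j(x-y)u(x)v(x)\dd y\dd x,\qquad\sigma\in\{0,1\}.
$$
The Dirichlet energy in \cite{GQR} corresponds to $\sigma=0$ and the Dirichlet equations there to $\sigma=1$, so we allow both. For the Cauchy problem with smooth $\Gamma$ the gradient flow reads
$$
\begin{cases}
\displaystyle u_t=\Delta u+\int_{\On}j(x-y)(u(y)-u(x))\dd y&\text{in }\Ol,\qquad\partial_\nu u=0\ \text{ on }\Gamma,\\[8pt]
\displaystyle u_t=\Big(\int_{\Ol}+\,2\int_{\On}\Big)j(x-y)(u(y)-u(x))\dd y&\text{in }\On.
\end{cases}
$$

The form $a$ is closed, symmetric and Markovian. We write $A_\eps$ for its operator and $S_\eps(t)=e^{-tA_\eps}$ for its semigroup, which is positive and contractive in every $L^p$. We write $A=-\Delta$, with the corresponding boundary condition, and $S(t)=e^{-tA}$.

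\subsection{The interface}

Our standing geometric assumption is that the nonlocal region is \emph{thick}: for some $\theta>0$,
\begin{equation}\tag{T}
|\On\cap B_r(x)|\ge\theta r^N\qquad\text{for all }x\in\On,\ 0<r\le1 .
\end{equation}
This holds if $\On$ satisfies a uniform interior cone condition, and in particular if $\Omega=\R^N$ and $\Ol$ is convex. It allows fractal interfaces, and either region may be empty. Define
$$
L_h=\{x\in\Ol:\dist(x,\On)\le h\},\qquad m_h(r)=\sup_x r^{-N}|L_h\cap B_r(x)| .
$$
For $0<\gamma\le1$ and $1\le R\le\infty$ we say that $({\rm H}_\gamma)$ holds up to scale $R$ if
\begin{equation}\tag{${\rm H}_\gamma$}
m_h(r)\le C(h/r)^\gamma\qquad\text{for }0<h\le r\le R .
\end{equation}
We call $({\rm H}'_\gamma)$ the same condition with $L_h$ replaced by $\Gamma_h=\{x:\dist(x,\Gamma)\le h\}$. If $\Omega$ is bounded, the value of $R$ is irrelevant. Uniformly Lipschitz interfaces satisfy these conditions with $\gamma=1$ and $R=1$. One can take $R=\infty$ for Lipschitz graphs, compact Lipschitz interfaces and boundaries of convex sets. For the von Koch snowflake, $\gamma=2-\log4/\log3$.

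\subsection{Rescaling the kernel}

Convergence requires nothing beyond (T).

\begin{Theorem}\label{thm:conv}
In the three problems, $S_\eps(t)u_0\to S(t)u_0$ in $L^2(\Omega)$ as $\eps\to0$, for every $u_0\in L^2(\Omega)$, uniformly for bounded $t$. If $\Omega$ is bounded, then $\|S_\eps(t)-S(t)\|_{2\to2}\to0$ for every $t>0$. If $\Omega=\R^N$, then along any sequence of pairs $(\eps,t)$ with $\eps/\sqrt t\to0$,
$$
\|S_\eps(t)-S(t)\|_{2\to2}\to0\quad\Longleftrightarrow\quad m_\eps(\sqrt t)\to0 .
$$
\end{Theorem}

Our main result gives the rate.

\begin{Theorem}\label{thm:rate}
Let $0<\gamma\le1$ and $M_{2+\gamma}(J)<\infty$.

\noindent{\rm(a)} If $({\rm H}_\gamma)$ holds up to scale $R$, then in the three problems
\begin{equation}\label{eq:rate}
\|S_\eps(t)u_0-S(t)u_0\|_{L^2(\Omega)}\le C\Big(\frac{\eps}{\sqrt t}\Big)^{\gamma}\|u_0\|_{L^2(\Omega)},\qquad 0<\eps\le1,\quad0<t\le R^2 .
\end{equation}
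{\rm(b)} Conversely, if \eqref{eq:rate} holds for the Cauchy problem for all $\eps,t\in(0,1]$, then $({\rm H}_\gamma)$ holds up to scale $1$.

\noindent{\rm(c)} Suppose that $|L_h\cap B|\ge ch^\gamma$ for small $h$, where $c>0$ and $B$ is a ball with closure in $\Omega$. If $\Omega$ is bounded, suppose also $({\rm H}_\gamma)$. Then
$$
\liminf_{\eps\to0}\eps^{-\gamma}\|S_\eps(t)-S(t)\|_{2\to2}>0\qquad\text{for every }t>0 .
$$
For $\gamma=1$ such a ball exists whenever $\Ol$ and $\On$ are both nonempty.
\end{Theorem}

In the whole space we also determine the range of $p$ for which \eqref{eq:rate} holds in $L^p$.

\begin{Theorem}\label{thm:Lp}
Let $\Omega=\R^N$, let $J$ have compact support, and assume $({\rm H}'_\gamma)$ up to scale $R$. Then for $1<p<\infty$,
$$
\|S_\eps(t)-S(t)\|_{p\to p}\le C_p(\eps/\sqrt t)^\gamma,\qquad0<\eps\le1,\quad 0<t\le R^2 .
$$
For $N\ge2$ this is false if $p=1$ or $p=\infty$, even for a smooth interface.
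\end{Theorem}

By symmetry and interpolation the $p\to p$ norm dominates the $2\to2$ norm. Hence Theorem~\ref{thm:rate}(c) shows that the rate is optimal in every $L^p$.

\subsection{Asymptotic behaviour}

Let $G_t$ be the Gaussian heat kernel.

\begin{Theorem}\label{thm:time}
Let $\Omega=\R^N$, $\eps=1$, $1\le p<\infty$, $u_0\in L^1\cap L^p$, $M=\int u_0$ and $u(t)=S_1(t)u_0$.

\noindent{\rm(a)} $\|u(t)\|_p\le Ct^{-\frac N2(1-\frac1p)}(\|u_0\|_1+\|u_0\|_p)$.

\noindent{\rm(b)} If $|L_1\cap B_r(0)|=o(r^N)$ as $r\to\infty$, then $t^{\frac N2(1-\frac1p)}\|u(t)-MG_t\|_p\to0$ as $t\to\infty$.

\noindent{\rm(c)} Let $p>1$, let $J$ and $u_0$ have compact support, with $u_0$ bounded, and assume $({\rm H}'_\gamma)$ with $R=\infty$. Then for $t\ge2$,
$$
t^{\frac N2(1-\frac1p)}\|u(t)-MG_t\|_p\le
\begin{cases}Ct^{-\gamma/2}&\text{if }\gamma<1,\\ Ct^{-1/2}\log t&\text{if }\gamma=1.\end{cases}
$$
\end{Theorem}

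Smoothness of $\Gamma$ is no substitute for (T): Proposition~\ref{prop:thin} gives a smooth interface for which \eqref{eq:rate} and Theorem~\ref{thm:time}(a) both fail.

Let us discuss the precedents. Variants of the model are studied in \cite{ABR,dSOR}. Error bounds for other couplings and for nonlocal interface problems can be found in \cite{Glusa,MS}. We know of no earlier rate for the present model.

For purely nonlocal operators the closest result is due to Han, Scott and Tian \cite{HST}. For the stationary Dirichlet problem in a $C^{1,1}$ domain they obtain errors $O(\eps^{1/2})$ in energy and $O(\eps)$ in $L^2$, and they examine sharpness numerically. Our $L^2$ upper bound gains its power of $\eps$ by the same duality mechanism. When $\Ol=\emptyset$, Theorem~\ref{thm:rate}(a) gives the order $\eps$ in every Lipschitz domain, also for the Neumann problem. See \cite{AHK} for $L^p$ consistency estimates, \cite{PSSZ} for operator estimates in periodic media, and \cite{CM,CCR} for the large time behaviour of the purely nonlocal equation.

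We borrow three ideas from homogenization: the passage from resolvents to semigroups \cite{MeSu}, the use of nontangential estimates in Lipschitz domains \cite{KLS}, and large-scale Lipschitz bounds \cite{AL}.

\medskip

Section~\ref{sec:prelim} contains the upper and lower bounds that are common to the three problems. Sections~\ref{sec:Cauchy}, \ref{sec:Neumann} and \ref{sec:Dirichlet} treat the Cauchy, Neumann and Dirichlet problems, and Section~\ref{sec:comments} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, $a(\varphi)=a(\varphi,\varphi)$, $\delta_z\varphi=\varphi(\cdot+z)-\varphi$, and $d=\dist(\cdot,\partial\Omega)$. We let $\phi_r$ be a standard radial mollifier supported in $B_r$. For fixed $t>0$ the resolvents are $\cR_\eps=(1+tA_\eps)^{-1}$ and $\cR=(1+tA)^{-1}$. The energy density is
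$$
|D\varphi|^2(x)=\chi_{\Ol}(x)|\nabla\varphi(x)|^2+\chi_{\On}(x)\int_{\cO}j(x-y)(\varphi(y)-\varphi(x))^2\dd y .
$$
Let $\cV=H^1_0(\Omega)$ in the Dirichlet problem and $\cV=H^1(\Omega)$ otherwise. For $\varphi\in\cV$ let $\tilde\varphi$ be its extension to $\R^N$. In the Dirichlet problem it is the extension by zero. In the Neumann problem it is the mean of $\varphi$ plus the usual extension by local reflections of the remainder. Then $\|\nabla\tilde\varphi\|\le C\|\nabla\varphi\|$, and so $a(\varphi)\le C\|\nabla\varphi\|^2$.

Condition (T) will be used only for $r\le\eps$. Thus in the Cauchy problem we may replace $(\Ol,\eps,t)$ by $(\Ol/\lambda,\eps/\lambda,t/\lambda^2)$ without changing the constants.

The first lemma replaces \cite[Lemma 2.1]{GQR}.

\begin{Lemma}\label{lem:split}
There is a linear map $P:\cH\to\cV$, bounded on each $L^s$ uniformly in $\eps$, such that $\psi=\varphi-P\varphi$ satisfies, for all $x$ and $r$,
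\begin{equation}\label{eq:split}
\int_{\cO\cap B_r(x)}\big(|\nabla P\varphi|^2+\eps^{-2}\psi^2\big)\le C\int_{B_{r+C\eps}(x)}|D\varphi|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $h$ be a small fixed multiple of $\eps$. For each $x\in\cO$ there is an open set $U$, with $\cO\cap B_h(x)\subset U\subset\cO\cap B_{\lambda h}(x)$, on which Poincar\'e's inequality holds with constant $Ch$. It is a ball or a bi-Lipschitz image of a cube, and $\lambda\ge1$ depends only on $\cO$. We claim that
\begin{equation}\label{eq:poinc}
\inf_{c\in\R}\int_{\cO\cap B_h(x)}|\varphi-c|^2\le C\eps^2\int_{B_{2\lambda h}(x)}|D\varphi|^2 .
\end{equation}
If $U$ does not meet $\On$, this is Poincar\'e's inequality. Otherwise $|\On\cap B_{2\lambda h}(x)|\ge\theta h^N$. Since $J$ is bounded below near the origin, every $\xi$ in this set satisfies
$$
\int_{\cO\cap B_h(x)}|\varphi(y)-\varphi(\xi)|^2\dd y\le C\eps^{N+2}|D\varphi|^2(\xi).
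$$
Averaging in $\xi$ gives \eqref{eq:poinc}.

Let $\{x_i\}$ be a maximal $h/8$-separated subset of $\cO$, and let $B^i=B_{h/4}(x_i)$. Take a partition of unity $\zeta_i$ on $\cO$, subordinate to these balls, with $|\nabla\zeta_i|\le C/h$. Put $P\varphi=\sum c_i\zeta_i$, where $c_i$ is the mean of $\varphi$ on $\cO\cap B^i$. In the Dirichlet problem we take instead $c_i=0$ whenever $B^i\not\subset\Omega$. If $B^k$ meets $B^i$, then for every constant $c$,
$$
h^N|c_k-c|^2\le C\int_{\cO\cap B_h(x_i)}|\varphi-c|^2 .
$$
For the modified coefficients this holds because $\varphi=0$ on $B_h(x_i)\setminus\Omega$, a set of measure at least $h^N/C$. On $\cO\cap B^i$ we have $\nabla P\varphi=\sum(c_k-c)\nabla\zeta_k$ and $\psi=\varphi-c-\sum(c_k-c)\zeta_k$. Apply \eqref{eq:poinc} and sum over $i$.
\end{proof}

Next we measure how far a solution of the local problem is from solving the coupled one. For $u\in D(A)$ put
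$$
V=\chi_\Omega\nabla u,\qquad W=\chi_{\On}V,\qquad F_u(\varphi)=a(u,\varphi)+(\Delta u,\varphi),
$$
$$
\omega_u(h)=\sup_{|z|\le h}\|\delta_zV\|^2+\int_{L_h\cup\{d\le2h\}}|\nabla\tilde u|^2,
$$
$$
\Theta_u=\eps^2\|\Delta u\|^2+\omega_u(\eps)+\int J(z)|z|^2\omega_u(\eps|z|)\dd z .
$$
Note that $\omega_u\le C\|\nabla u\|^2$. Moreover $\omega_u(h)\to0$ as $h\to0$, because the sets $L_h$ decrease to the empty set.

\begin{Lemma}\label{lem:cons}
For $u\in D(A)$ and $\varphi\in\cH$ we have $|F_u(\varphi)|^2\le C\Theta_u\,a(\varphi)$ and $\big|a(u)-\|\nabla u\|^2\big|\le C\Theta_u$.
\end{Lemma}

\begin{proof}
We begin with some bounds on increments. If one of the points $x$, $x+z$ is in $\Ol$ and the other in $\On$, then the former is in $L_{|z|}$. Hence
\begin{equation}\label{eq:W}
\|\delta_zW\|^2\le C\omega_u(|z|).
\end{equation}
For $x\in\Omega$ write
$$
\chi_{\cO}(x+z)\,\delta_z\tilde u(x)=z\cdot V(x)+r_z(x),\qquad r_z=r_z^0+r_z^1,\qquad r_z^0=\int_0^1z\cdot\delta_{sz}V\dd s .
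$$
The function $r_z^1$ vanishes where $d>|z|$, and elsewhere $|r_z^1(x)|\le2|z|\int_0^1|\nabla\tilde u(x+sz)|\dd s$. Therefore
\begin{equation}\label{eq:r}
\|r_z^0\|^2+\|r_z^1\|^2\le C|z|^2\omega_u(|z|),\qquad\text{and likewise}\qquad\kappa(u,u)\le C\Theta_u .
\end{equation}

Let $\rho(z)=\int_{|z|}^\infty j(s)s\dd s$, where $j(s)$ is the radial profile of $j$. This is a probability density with $\nabla\rho=-jz$. Hence $\int j(z)z\,\delta_zw\dd z=\rho*\nabla w$ if $\nabla w\in L^2(\R^N)$. By Fubini's theorem, $\int\rho(z)\omega(|z|)\dd z\le\int j(z)|z|^2\omega(|z|)\dd z$ for every nondecreasing $\omega\ge0$.

Let $\eta=\min\{1,\dist(\cdot,\On)/\eps\}$. Take any decomposition $\varphi=\varphi_1+\psi$ with $\varphi_1\in\cV$, and put $\hat\varphi=\tilde\varphi_1+\psi$. We have $\eta\psi\in\cV$, as one sees by approximating $\eta$ by $(\eta-\beta)_+$, $\beta\downarrow0$. Testing $-\Delta u$ with $\varphi_1$ and with $\eta\psi$, we obtain
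\begin{equation}\label{eq:id}
\begin{aligned}
F_u(\varphi)={}&\kappa(u,\varphi)+\int_{\On}\int j\,r_z\,\delta_z\hat\varphi\dd z\dd x+\int(\rho*W-W)\cdot\nabla\tilde\varphi_1\\
&+\iint j\,(z\cdot\delta_{-z}W)\,\psi\dd z\dd x+\int_{L_\eps}V\cdot\big((1-\eta)\nabla\psi-\psi\nabla\eta\big)+(\Delta u,(1-\eta)\psi).
\end{aligned}
\end{equation}
Choose $\varphi_1=P\varphi$. Since $\int j=\alpha\eps^{-2}$, Lemma~\ref{lem:split} gives
$$
\int j\|\delta_z\hat\varphi\|^2\dd z+\|\nabla\tilde\varphi_1\|^2+\eps^{-2}\|\psi\|^2+\|\nabla\psi\|_{L^2(\Ol)}^2\le Ca(\varphi).
$$
By \eqref{eq:W} and Jensen's inequality, $\|\rho*W-W\|^2\le C\Theta_u$. By \eqref{eq:W} and the Cauchy--Schwarz inequality, $\int j|z|\|\delta_zW\|\dd z\le C\eps^{-1}\Theta_u^{1/2}$. Together with \eqref{eq:r}, these bounds show that each term of \eqref{eq:id} is at most $C(\Theta_ua(\varphi))^{1/2}$ in absolute value.

For the second estimate we expand the square and symmetrize in $z$:
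\begin{equation}\label{eq:id2}
\begin{aligned}
a(u)-\|\nabla u\|^2={}&\kappa(u,u)+\int_{\On}\int j\big(r_z^2+2(z\cdot V)r_z^1\big)\dd z\dd x\\
&+\int_0^1\iint j\,(z\cdot W)\;z\cdot(\delta_{sz}V+\delta_{-sz}V)\dd z\dd x\dd s .
\end{aligned}
\end{equation}
In the last term the integral in $x$ equals $-\int(z\cdot\delta_{sz}W)(z\cdot\delta_{sz}V)$. Now use \eqref{eq:W}, \eqref{eq:r} and the fact that $r_z^1$ is supported in $\{d\le|z|\}$.
\end{proof}

Let $b=(\cdot,\cdot)+ta$. If $u=\cR g$ and $e=\cR_\eps g-u$, the equations for $u$ and $\cR_\eps g$ give
\begin{equation}\label{eq:b}
b(e,\varphi)=-tF_u(\varphi),\qquad b(e,e)=(g,e)+t\big(a(u)-\|\nabla u\|^2\big).
\end{equation}
By Lemma~\ref{lem:cons}, both $b(e,e)$ and $|(g,e)|$ are at most $Ct\Theta_u$. Since $\cR_\eps-\cR$ is self-adjoint,
\begin{equation}\label{eq:master}
\|e\|^2+ta(e)\le Ct\,\Theta_{\cR g},\qquad\|\cR_\eps-\cR\|_{2\to2}\le C\sup_{\|g\|\le1}t\,\Theta_{\cR g}.
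\end{equation}
In particular $\cR_\eps\to\cR$ strongly, and the Trotter--Kato theorem gives the first assertion of Theorem~\ref{thm:conv}.

To pass between resolvents and semigroups we use the following fact \cite{LP}: a symmetric Markov semigroup is analytic and contractive on $L^p$, $1<p<\infty$, in a sector that depends only on $p$.

\begin{Lemma}\label{lem:semi}
{\rm(i)} For $1<p<\infty$, $\|S_\eps(t)-S(t)\|_{p\to p}\le C_p\|\cR_\eps-\cR\|_{p\to p}$.

\noindent{\rm(ii)} If $g=\chi_{[0,\Lambda]}(tA)g$, then $\|(\cR_\eps-\cR)g\|\le C_\Lambda\|S_\eps(t)-S(t)\|_{2\to2}\|g\|$.
\end{Lemma}

\begin{proof}
(i) Represent both semigroups by Cauchy integrals of $e^{-\lambda}$ over the contour $\lambda=-\frac12+re^{\pm i\vartheta}$, $r\ge0$, with $\vartheta<\pi/2$ close to $\pi/2$. We have
$$
(\lambda-tA_\eps)^{-1}-(\lambda-tA)^{-1}=(1+tA_\eps)(\lambda-tA_\eps)^{-1}\,(\cR-\cR_\eps)\,(1+tA)(\lambda-tA)^{-1},
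$$
and the factors on each side of $\cR-\cR_\eps$ are uniformly bounded on the contour.

(ii) Put $X=S_\eps(t)$, $Y=S(t)$, and $f(s)=(1-\log s)^{-1}$ with $f(0)=0$. Then $\cR_\eps=f(X)$ and $\cR=f(Y)$. Take $\zeta\in C_c^\infty(0,2)$ equal to one on $[e^{-\Lambda},1]$. Then
$$
(\cR_\eps-\cR)g=f(X)\big(\zeta(Y)-\zeta(X)\big)g+\big((f\zeta)(X)-(f\zeta)(Y)\big)g .
$$
The functions $\zeta$ and $f\zeta$ are smooth with compact support. We conclude by Fourier inversion and the bound $\|e^{isX}-e^{isY}\|\le|s|\|X-Y\|$.
\end{proof}

We also need three elementary facts about layers.

\begin{Lemma}\label{lem:layer}
{\rm(i)} Let $0<\gamma\le1<p<\infty$, and suppose that $|\Sigma\cap B_r(x)|\le\Lambda r^{N-\gamma}$ for all $x$ and all $r\le T$. Then, for $w\in W^{1,p}(\R^N)$,
$$
\int_\Sigma|w|^p\le C\Lambda T^{-\gamma}\big(\|w\|_p^p+T^p\|\nabla w\|_p^p\big).
$$
{\rm(ii)} If $\lambda\ge1$ and $B_{r+\lambda h}(x)\subset\Omega$, then $|L_{\lambda h}\cap B_r(x)|\le C_\lambda|L_h\cap B_{r+\lambda h}(x)|$.

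\noindent{\rm(iii)} If $\Ol$ and $\On$ are nonempty, there is a ball $B$ with closure in $\Omega$ such that $|L_h\cap B|\ge ch$ for small $h$.
\end{Lemma}

\begin{proof}
(i) Write $w=\phi_T*w+\sum_r(\phi_{r/2}-\phi_r)*w$, with $r=2^{-k}T$, $k\ge0$. The term of index $r$ is bounded by $Cr^{1-N}\chi_{B_r}*|\nabla w|$. By Jensen's inequality and Fubini's theorem its norm in $L^p(\Sigma)$ is at most $C\Lambda^{1/p}r^{1-\gamma/p}\|\nabla w\|_p$, which is summable. The first term is treated in the same way.

(ii) Let $y\in B_r(x)\cap L_{\lambda h}\setminus L_h$. The largest ball centred at $y$ and disjoint from $\On$ contains a ball of radius $h/2$ that touches $\overline{\On}$. This smaller ball lies in $L_h$, so $|L_h\cap B_{\lambda h}(y)|\ge ch^N$. Integrate in $y$.

(iii) Take a small ball $B$ centred on $\Gamma$ and a point $x_0\in\Ol\cap B$. By (T), the rays from $x_0$ that meet $\On\cap B$ form a set of directions of positive measure. On each of them, the segment of length $h$ that precedes the first point of $\On$ lies in $L_h\cap B$. Integrate in polar coordinates.
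\end{proof}

The last lemma is the source of the lower bounds. Put
$$
\tau(s)=\int J(z)|z|^2\min\{1,s|z|\}^2\dd z .
$$
Then $\tau(s)\to0$ as $s\to0$, and $\tau(s)\ge cs^2$ for $s\le1$. If $M_{2+\gamma}(J)<\infty$ with $\gamma\le1$, then $\tau(s)=o(s^\gamma)$.

\begin{Lemma}\label{lem:lower}
Fix $t>0$ and balls $B\Subset B'\Subset\Omega$. Let $u_1,\dots,u_N$ be Schwartz functions whose gradients are linearly independent at each point of $\overline{B'}$. If $\Omega$ is bounded, assume that they have compact support in $\Omega$. Put $g_i=u_i-t\Delta u_i$. Then for small $\eps$,
$$
|L_\eps\cap B|\le C\sum_i\|(\cR_\eps-\cR)g_i\|+C\tau(\eps).
$$
\end{Lemma}

\begin{proof}
Write $\tau=\tau(\eps)$ and $\chi=\chi_{\On}$. For $u=u_i$ the function $r_z^1$ vanishes when $|z|$ is smaller than a fixed constant. Thus $\|r_z\|\le C|z|\min\{1,|z|\}$ and $\kappa(u,u)\le C\tau$. Also $\|\delta_zV+\delta_{-z}V\|\le C\min\{1,|z|\}^2$. By \eqref{eq:id2}, $|a(u)-\|\nabla u\|^2|\le C\tau$. Hence, by \eqref{eq:b}, the errors $e_i=(\cR_\eps-\cR)g_i$ satisfy
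\begin{equation}\label{eq:low1}
b(e_i,e_i)\le C\|e_i\|+C\tau .
\end{equation}
Next, $\|\rho*(\chi V)-V(\rho*\chi)\|^2\le\int\rho\|\delta_zV\|^2\dd z\le C\tau$. So \eqref{eq:id} with $\psi=0$ gives, for $\varphi\in H_0^1(B')$,
\begin{equation}\label{eq:low2}
F_{u_i}(\varphi)=\int q\,\nabla u_i\cdot\nabla\varphi+O(\tau^{1/2})\|\nabla\varphi\|,\qquad q=\rho*\chi-\chi .
\end{equation}

We now build test functions. The function $\rho*\chi$ has Lipschitz constant at most $\int j|z|=C/\eps$. Choose $h\le\eps$, a fixed multiple of $\eps$, so that its oscillation on balls of radius $h$ is at most $1/2$. Consider the balls $B^k\subset B'$ of radius $h$ centred at the points of a maximal $h/2$-separated subset of $\On$. They have bounded overlap. Put
$$
\vartheta_k=\frac{|\Ol\cap B^k|}{|B^k|},\qquad f_k=(\chi_{\Ol}-\vartheta_k)\chi_{B^k},\qquad Z=\sum_k\|f_k\|^2 .
$$
Then $\int f_k=0$ and $\|f_k\|_1=2\|f_k\|^2=2|B^k|\vartheta_k(1-\vartheta_k)$. Therefore
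$$
\int qf_k=\|f_k\|^2+\int(\rho*\chi)f_k\ge\tfrac12\|f_k\|^2 .
$$
By (T), $1-\vartheta_k\ge c$, so $\|f_k\|^2\ge c|\Ol\cap B^k|$. For small $\eps$ the balls $B^k$ cover the part of $L_{h/4}$ within distance $\eps$ of $B$. Lemma~\ref{lem:layer}(ii) then gives $|L_\eps\cap B|\le CZ$.

By Bogovski\u{\i}'s theorem \cite{Bog} there are fields $\Phi^k\in H_0^1(B^k)^N$ with $\dv\Phi^k=f_k$ and $\|\nabla\Phi^k\|+h^{-1}\|\Phi^k\|\le C\|f_k\|$. Their sum $\Phi$ satisfies
$$
\int q\dv\Phi\ge Z/2,\qquad\|\nabla\Phi\|+\eps^{-1}\|\Phi\|\le CZ^{1/2}.
$$
Define $\varphi_i\in H_0^1(B')$ by $\sum_i\varphi_i\nabla u_i=\Phi$. Then $b(\varphi_i,\varphi_i)\le CZ$ and $\sum_i\nabla u_i\cdot\nabla\varphi_i=\dv\Phi+O(|\Phi|)$. From \eqref{eq:low2}, \eqref{eq:b} and $\eps\le C\tau^{1/2}$ we get
$$
\tfrac12Z-C\tau^{1/2}Z^{1/2}\le\sum_iF_{u_i}(\varphi_i)\le CZ^{1/2}\sum_ib(e_i,e_i)^{1/2}.
$$
We conclude with \eqref{eq:low1}.
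\end{proof}

\section{The Cauchy problem}\label{sec:Cauchy}

\subsection{Rescaling the kernel}

We first show that for all $\eps$ and $t$,
\begin{equation}\label{eq:lowC}
\|S_\eps(t)-S(t)\|_{2\to2}\ge c\,m_\eps(\sqrt t)-C\tau(\eps/\sqrt t).
\end{equation}
The inequality is trivial unless $\eps/\sqrt t$ is small, and by dilation we may take $t=1$. Let $\hat w\in C_c^\infty(B_{1/2})$ be radial, nonnegative and nonzero. Its inverse Fourier transform $w$ has a negative definite Hessian on $\overline{B_2}$. Apply Lemma~\ref{lem:lower} with $B=B_1(x)$, $B'=B_2(x)$ and $u_i=\partial_iw(\cdot-x)$. The constants do not depend on $x$, and Lemma~\ref{lem:semi}(ii) applies to the functions $g_i$. This proves \eqref{eq:lowC}.

\begin{proof}[Proof of Theorems \ref{thm:conv} and \ref{thm:rate} for the Cauchy problem]
The necessity of $m_\eps(\sqrt t)\to0$ in Theorem~\ref{thm:conv} follows from \eqref{eq:lowC}. So do parts (b) and (c) of Theorem~\ref{thm:rate}, the last sentence of (c) being Lemma~\ref{lem:layer}(iii).

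For the upper bounds we may assume $\eps\le\sqrt t$, and we dilate to $t=1$. If $\|g\|\le1$ and $u=\cR g$, then $\|u\|_{H^2}\le C$. The H\"older and Sobolev inequalities on unit balls give, for some $\beta>0$,
$$
\omega_u(h)\le C\min\{1,h\}^2+Cm_h(1)^\beta .
$$
By Lemma~\ref{lem:layer}(ii), $m_{\eps|z|}(1)\le C_zm_\eps(1)$ when $\eps|z|\le1$. If $\eps\to0$ and $m_\eps(1)\to0$, dominated convergence therefore gives $\sup_g\Theta_u\to0$.

Under $({\rm H}_\gamma)$, Lemma~\ref{lem:layer}(i) gives $\omega_u(h)\le Ch^\gamma$ for $h\le1$, and this bound is trivial for $h>1$. Hence $\Theta_u\le C\eps^\gamma(1+M_{2+\gamma}(J))$. In both cases we conclude with \eqref{eq:master} and Lemma~\ref{lem:semi}(i).
\end{proof}

\begin{Remark}
For strong convergence it is enough that (T) hold on each bounded set, which covers every smooth interface. Indeed, let $u\in C_c^\infty$, and let $\zeta$ be a cutoff equal to one within distance $1$ of its support. Add to $\On$ the exterior of a large ball, and denote by $a'$, $F'$ the objects for this thick set. Jumps longer than $1$ have total rate $o(1)$ as $\eps\to0$. Hence $F_u(\varphi)=F'_u(\zeta\varphi)+o(1)\|\varphi\|$ and $a'(\zeta\varphi)\le Cb(\varphi,\varphi)$. Lemma~\ref{lem:cons} and \eqref{eq:b} then give $\cR_\eps g\to\cR g$ for $g=u-t\Delta u$, and such $g$ are dense.
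\end{Remark}

\subsection{Estimates in $L^p$}\label{sec:Lp}

In this subsection the hypotheses are those of Theorem~\ref{thm:Lp}. By dilation we take $\eps=1$, and we may assume $T:=\sqrt t\ge1$. Thus $|\Gamma_h\cap B_r(x)|\le Ch^\gamma r^{N-\gamma}$ for $r\le T$.

Let $Q$ run over the unit cubes of the lattice. Let $Q^*$ be the concentric cube with a large fixed side, let $\cI$ be the set of those $Q$ for which $Q^*$ meets $\Gamma$, and put $D_Q(\varphi)=\|D\varphi\|_{L^2(Q^*)}$. By \eqref{eq:split},
\begin{equation}\label{eq:loc0}
\sup_Q|\nabla\phi_1*\varphi|+\|\varphi-\phi_1*\varphi\|_{L^2(Q)}\le CD_Q(\varphi).
\end{equation}
Since $J$ has compact support, we can estimate \eqref{eq:id} cube by cube with the help of \eqref{eq:split}. If $Q\notin\cI$, then $\chi_{\On}$ is constant on $Q^*$ and $Q$ does not meet $L_1$. We obtain, for smooth $U\in H^2$,
\begin{equation}\label{eq:loc}
|F_U(\varphi)|\le C\sum_Q\Big(\chi_{\cI}(Q)\sup_{Q^*}|\nabla U|+\sup_{Q^*}|\nabla^2U|\Big)D_Q(\varphi).
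\end{equation}

The key step is a Lipschitz bound at unit scale.

\begin{Lemma}\label{lem:Lip}
Let $\max\{N,2\}<q\le\infty$, $g\in L^2\cap L^q$ and $v=\cR_1g$. Then
$$
\sup_QD_Q(v)\le CT^{-1-N/q}\|g\|_q .
$$
\end{Lemma}

\begin{proof}
Put $K=T^{-1-N/q}\|g\|_q$ and $\cE_r^2=\sup_xr^{-N}\int_{B_r(x)}|Dv|^2<\infty$. We have $\|v\|_q\le\|g\|_q$, and so $\|A_1v\|_q\le2T^{-2}\|g\|_q\le2K$. Let $1\le s\le r$, with $r$ larger than the radius of the support of $J$.

Test the equation with $\zeta^2w$, where $w=v-c$ and $\zeta$ is a cutoff between $B_{2r}(x)$ and $B_{3r}(x)$. Using the identity
$$
\delta_zw\;\delta_z(\zeta^2w)=(\delta_z(\zeta w))^2-w\,w(\cdot+z)(\delta_z\zeta)^2
$$
and its local analogue, we obtain Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\int_{B_r(x)}|Dv|^2\le Cr^{-2}\int_{B_{4r}(x)}|v-c|^2+Cr^{N+2}K^2 .
\end{equation}
By \eqref{eq:split}, $\int_{B_{4r}(x)}|v-\phi_s*v|^2\le Cs^2r^N\cE_r^2$. Taking $c=\phi_s*v(x)$, we find
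\begin{equation}\label{eq:lip1}
\cE_r\le C\frac sr\,\cE_r+C\|\nabla\phi_s*v\|_\infty+CrK .
\end{equation}

Suppose that $s\le T$. Fix $x$ and $i$, and let $U=\cR[(\partial_i\phi_s)(x-\cdot)]$. Then
$$
\partial_i\phi_s*v(x)=(U-t\Delta U,v)=(U,g)-tF_U(v).
$$
The standard bounds for the Bessel kernel give $|(U,g)|\le\|\nabla\cR g\|_\infty\le CK$ and
$$
t|\nabla^mU(y)|\le C(s+|x-y|)^{1-N-m}e^{-c|x-y|/T},\qquad m=1,2 .
$$
A ball of radius $\varrho\ge s$ meets at most $C\varrho^N\min\{\varrho,T\}^{-\gamma}$ cubes of $\cI$. The sum of $D_Q(v)^2$ over all cubes meeting it is at most $C\varrho^N(r/s)^N\cE_r^2$. We apply \eqref{eq:loc}, with the Cauchy--Schwarz inequality on each dyadic annulus around $x$:
$$
t|F_U(v)|\le C\Big(\frac rs\Big)^{N/2}\cE_r\sum_{\varrho=2^ks,\ k\ge0}\big(\min\{\varrho,T\}^{-\gamma/2}+\varrho^{-1}\big)e^{-c\varrho/T}\le C\Big(\frac rs\Big)^{N/2}s^{-\gamma/2}\cE_r .
$$
Insert this in \eqref{eq:lip1}. Fix first the ratio $r/s$ large, and then $s$ large, so that both terms containing $\cE_r$ are absorbed. This gives $\cE_r\le CK$ when $T\ge s$. When $T<s$, the same bound follows from \eqref{eq:cacc} with $c=0$.
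\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:Lp}]
By Lemma~\ref{lem:semi}(i) and duality it suffices to prove, for $2\le p<\infty$ and $g\in L^2\cap L^\infty$, that $v=\cR_1g$ and $u=\cR g$ satisfy $\|v-u\|_p\le CT^{-\gamma}\|g\|_p$.

\emph{Step 1: the energy density.} Write $D_Q=D_Q(v)$. We have $\sum D_Q^2\le Ca(v)\le CT^{-2}\|g\|^2$. By \eqref{eq:master}, the bound for $\Theta_u$ in the previous subsection, and Lemma~\ref{lem:layer}(i),
$$
\sum_{Q\in\cI}D_Q^2\le Ca(v-u)+C\int_{\Gamma_C}|\nabla u|^2\le CT^{-2-\gamma}\|g\|^2 .
$$
Interpolating these two bounds with the case $q=\infty$ of Lemma~\ref{lem:Lip}, we get
\begin{equation}\label{eq:DQ}
\|(D_Q)\|_{\ell^p}\le CT^{-1}\|g\|_p,\qquad\|(D_Q)\|_{\ell^p(\cI)}\le CT^{-1-\gamma/p}\|g\|_p .
\end{equation}

\emph{Step 2: large scales.} For $f\in C_c^\infty$ let $U=\phi_1*\cR f$. As above, $(f,\phi_1*(v-u))=-tF_U(v)$. The Calder\'on--Zygmund estimate and Lemma~\ref{lem:layer}(i) give
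$$
\Big\|\sup_{Q^*}|\nabla^2U|\Big\|_{\ell^{p'}}\le CT^{-2}\|f\|_{p'},\qquad
\Big\|\sup_{Q^*}|\nabla U|\Big\|_{\ell^{p'}(\cI)}\le CT^{-1-\gamma/p'}\|f\|_{p'} .
$$
By \eqref{eq:loc}, \eqref{eq:DQ} and H\"older's inequality, $\|\phi_1*(v-u)\|_p\le CT^{-\gamma}\|g\|_p$.

\emph{Step 3: small scales.} Clearly $\|u-\phi_1*u\|_p\le CT^{-1}\|g\|_p$. It remains to prove the same bound for $w=v-\bar v$, where $\bar v=\phi_1*v$. Write $\xi^{\langle s\rangle}=|\xi|^{s-1}\xi$ and $\varphi=w^{\langle p/2\rangle}$. For real $\xi,\xi'$ we have
\begin{equation}\label{eq:SV}
(\xi-\xi')(\xi^{\langle p-1\rangle}-\xi'^{\langle p-1\rangle})\ge c\,(\xi^{\langle p/2\rangle}-\xi'^{\langle p/2\rangle})^2,
\end{equation}
which is valid for all $p>1$, and
$$
|\xi^{\langle p-1\rangle}-\xi'^{\langle p-1\rangle}|\le C|\xi^{\langle p/2\rangle}-\xi'^{\langle p/2\rangle}|(|\xi|+|\xi'|)^{p/2-1}.
$$
Testing the equation for $v$ with $w^{\langle p-1\rangle}$, we obtain
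$$
c\,a(\varphi)\le(A_1v,w^{\langle p-1\rangle})-a(\bar v,w^{\langle p-1\rangle})\le\|A_1v\|_p\|w\|_p^{p-1}+Ca(\varphi)^{1/2}\|\nabla\bar v\|_p\|w\|_p^{p/2-1}.
$$
On the other hand, Lemma~\ref{lem:split} and the formula for $P$ give
$$
\|w\|_p^p=\|\varphi\|^2\le Ca(\varphi)+C\sum_Q\|w\|_{L^{p/2}(Q)}^p\le Ca(\varphi)+\frac12\|w\|_p^p+C\sum_Q\|w\|_{L^2(Q)}^p .
$$
Combining the last two displays with \eqref{eq:loc0} and \eqref{eq:DQ}, we conclude that
$$
\|w\|_p\le C\big(\|A_1v\|_p+\|(D_Q)\|_{\ell^p}\big)\le CT^{-1}\|g\|_p .\qedhere
$$
\end{proof}

\subsection{Asymptotic behaviour}

The next lemma contains Theorem~\ref{thm:time}(a). Its proof follows Nash's method, as adapted to integrable kernels in \cite{CM}.

\begin{Lemma}\label{lem:decay}
For $1\le q<p<\infty$ and every $k>0$,
$$
\|S_1(t)g\|_p\le C(1+t)^{-\frac N2(\frac1q-\frac1p)}\|g\|_q+C(1+t)^{-k}\|g\|_p .
$$
\end{Lemma}

\begin{proof}
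For $r\ge1$ and $0<s<2$ we have
$$
\|\varphi\|^2\le Cr^2a(\varphi)+Cr^{-N(2/s-1)}\|\varphi\|_s^2 .
$$
For $s\ge1$ this follows from Lemma~\ref{lem:split} and $\|P\varphi\|\le r\|\nabla P\varphi\|+\|\phi_r*P\varphi\|$. For $s<1$ it follows from the case $s=1$ by the H\"older and Young inequalities.

We may assume $0\le g\in L^1\cap L^\infty$. Let $u=S_1(t)g$ and $y=\|u\|_p^p$. By \eqref{eq:SV}, $y'\le-c\,a(u^{p/2})$. Taking $\varphi=u^{p/2}$ and $s=2q/p$, we get
$$
y'\le-c_1r^{-2}y+Cr^{-2-N(p/q-1)}\|g\|_q^p .
$$
Choose $r^2=1+c_1t/n$, with $n$ larger than $kp$ and $\frac N2(\frac pq-1)$, and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}{\rm(b)}]
By (a) and density we may assume $0\le u_0\in C_c^\infty$. Let $u^\lambda(x,t)=\lambda^Nu(\lambda x,\lambda^2t)$. It evolves by the semigroup $S^\lambda$ of the problem with local region $\Ol/\lambda$ and $\eps=1/\lambda$, whose form we still denote by $a$. By (a), $\|u^\lambda(t)\|_q\le Ct^{-\frac N2(1-\frac1q)}$ for all $q<\infty$.

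By the hypothesis and Lemma~\ref{lem:layer}(ii), for fixed $h$ the sets $L_h/\lambda$ tend to the empty set locally in measure. Hence $\Theta_w\to0$ as $\lambda\to\infty$ for each $w\in H^2$. By \eqref{eq:master}, $S^\lambda(t)\to S(t)$ strongly in $L^2$.

To identify the initial trace, fix $q\in(1,2)$ with $\beta=\frac12-\frac N4(q-1)>0$. For $\xi\ge\xi'\ge0$ we have $\xi-\xi'\le C\xi^{1-q/2}(\xi^{q/2}-\xi'^{q/2})$. So for a Schwartz function $\zeta$, H\"older's inequality gives
$$
|a(u^\lambda,\zeta)|\le Ca\big((u^\lambda)^{q/2}\big)^{1/2}M^{1-q/2}\|\nabla\zeta\|_{2/(q-1)} .
$$
Moreover $\int_s^{2s}a((u^\lambda)^{q/2})\dd t\le C\|u^\lambda(s)\|_q^q\le Cs^{-N(q-1)/2}$. Summing over dyadic intervals,
$$
|(u^\lambda(s)-u^\lambda(0),\zeta)|\le Cs^\beta\|\nabla\zeta\|_{2/(q-1)} .
$$
Consequently, for fixed $s\in(0,1)$ and $\lambda\to\infty$,
$$
(u^\lambda(1),\zeta)=(u^\lambda(s),S(1-s)\zeta)+o(1)=M(G_{1-s},\zeta)+O(s^\beta)+o(1).
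$$
Letting $s\to0$, we see that $u^\lambda(1)\rightharpoonup MG_1$.

Since $a(u^\lambda(1))\le C\|u^\lambda(1/2)\|^2\le C$, Lemma~\ref{lem:split} and Rellich's theorem give convergence in $L^2_{\rm loc}$. As $u^\lambda\ge0$ and $\int u^\lambda(1)\le M$, the convergence holds in $L^1$. By interpolation it holds in $L^p$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}{\rm(c)}]
Let $\mu(t)$ be $t^{-\gamma/2}$ if $\gamma<1$ and $t^{-1/2}\log t$ if $\gamma=1$. Suppose first that $q=p'>\max\{N,2\}$, and let $g\in L^2\cap L^q$. Write $S_1(t)g=\cR_1(1+tA_1)S_1(t)g$. Lemma~\ref{lem:Lip} and analyticity give
$$
\sup_QD_Q(S_1(t)g)\le Ct^{-\frac12-\frac N{2q}}\|g\|_q,\qquad t\ge1 .
$$
Let $U(s)=S(s)(\phi_1*u_0)$. Differentiating $(U(s),S_1(t-s)g)$ in $s$, we find
$$
\big(u(t)-S_1(\tfrac t2)U(\tfrac t2),g\big)=\big(u_0,S_1(t)g-\phi_1*S_1(t)g\big)-\int_0^{t/2}F_{U(s)}(S_1(t-s)g)\dd s .
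$$
The Gaussian bounds for $U$ and $({\rm H}'_\gamma)$ show that the weights in \eqref{eq:loc} for $U(s)$ add up to at most $C(1+s)^{-(1+\gamma)/2}$. By \eqref{eq:loc0} and \eqref{eq:loc}, the right-hand side is therefore at most $Ct^{-N/(2q)}\mu(t)\|g\|_q$ in absolute value. Also, by Theorem~\ref{thm:Lp},
$$
\|S_1(\tfrac t2)U(\tfrac t2)-U(t)\|_p\le Ct^{-\frac\gamma2-\frac N{2q}},\qquad\text{while}\qquad\|U(t)-MG_t\|_p\le Ct^{-\frac12-\frac N{2q}} .
$$
This proves (c) for $p$ close to $1$. For larger $p$ write
$$
u(2t)-MG_{2t}=S_1(t)(u(t)-MG_t)+M(S_1(t)-S(t))G_t .
$$
Apply Lemma~\ref{lem:decay}, with an exponent $q$ close to $1$, to the first term, and Theorem~\ref{thm:Lp} to the second.
\end{proof}

\subsection{Two counterexamples}

Write $x=(x_1,x')$. The first example completes the proof of Theorem~\ref{thm:Lp}. The local region is a thin horn, along which particles are carried a long way before they jump.

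\begin{Proposition}
Let $N\ge2$ and let $J$ have compact support. There is a smooth $\Ol$ satisfying {\rm(T)} and $({\rm H}'_1)$ with $R=\infty$ such that $\|S_\eps(t)-S(t)\|_{p\to p}\ge1/2$ for $p\in\{1,\infty\}$ and all $\eps$, $t$.
\end{Proposition}

\begin{proof}
Let $k\ge0$ be smooth, with $k(s)=0$ for $s\le0$ and $k(s)=s$ for $s\ge1$. Put
$$
w(s)=w_0\exp\Big(-\int_0^sk\Big),\qquad\Ol=\{|x'|<w(x_1)\},\qquad\Psi=e^{x_1}\Big(1-\frac{k(x_1)|x'|^2}4\Big).
$$
Since $w$ is Lipschitz, (T) and $({\rm H}'_1)$ hold. The outward normal to $\Ol$ is a positive multiple of $(kw,x'/|x'|)$. For small $w_0$ a direct computation gives
$$
\tfrac12e^{x_1}\le\Psi\le e^{x_1}\quad\text{and}\quad\Delta\Psi\le(2-k/2)e^{x_1}\quad\text{in }\Ol,\qquad\partial_\nu\Psi\ge0\quad\text{on }\Gamma .
$$
Let $Z=\Lambda\Psi$ in $\Ol$ and $Z=(1+k(x_1))e^{x_1}$ in $\On$. In the weak sense,
$$
A_\eps Z\ge\big(\Lambda(k/2-2)-C_\eps(1+k)\big)e^{x_1}\ \text{ in }\Ol,\qquad A_\eps Z\ge-C_\eps(\Lambda+1+k)e^{x_1}\ \text{ in }\On .
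$$
With $\Lambda=2C_\eps$ we get $A_\eps Z\ge-\mu Z$ for some constant $\mu$. Hence $S_\eps(t)g\le e^{\mu t}Z$ whenever $0\le g\le Z$ and $g$ has compact support. To see this, test with $(e^{-\mu t}S_\eps(t)g-Z)_+$, which is integrable and supported in a half-space $\{x_1\le C\}$.

Let $g_n$ be the indicator function of $\On\cap B_r(ne_1)$. Then $g_n\le C_rZ/(ne^n)$, and so $S_\eps(t)g_n\le C/n$ on $\Ol\cap B_1(ne_1)$, with $C$ independent of $n$. But $S(t)g_n\ge3/4$ on this set when $r$ and $n$ are large. This proves the case $p=\infty$, and the case $p=1$ follows by duality.
\end{proof}

\begin{Proposition}\label{prop:thin}
Let $N\ge3$. There is a smooth hypersurface $\Gamma$, satisfying $({\rm H}'_1)$ with $R=\infty$ and dividing $\R^N$ into two connected regions, with the following properties. For every $t>0$, $\inf_\eps\|S_\eps(t)-S(t)\|_{2\to2}>0$. For some $u_0\in L^1\cap L^\infty$, $\sup_tt^{N/4}\|S_1(t)u_0\|=\infty$.
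\end{Proposition}

\begin{proof}
Let $\On$ be the tube wall $\{x_1\ge1,\ 1\le|x'|\le1+e^{-x_1}\}$, smoothly rounded off at its end. For a nonzero $\zeta\in C_c^\infty(0,1)$ and $l\ge1$ let $\varphi=\zeta((x_1-n)/l)\chi_{\{|x'|<1\}}$. Since $|\On|<\infty$, the nonlocal energy of $\varphi$ tends to zero as $n\to\infty$. So for large $n$,
$$
\|S_\eps(t)\varphi-\varphi\|^2\le ta(\varphi)\le Ctl^{-2}\|\varphi\|^2 .
$$
For fixed $t$ and $l\to\infty$, the quotient $\|S(t)\varphi-\varphi\|/\|\varphi\|$ has a positive limit. This gives the first claim. For $t=cl^2$ with $c$ small we have $\|S_1(t)\varphi\|\ge c'l^{1/2}$, whereas $\|\varphi\|_1+\|\varphi\|_\infty\le Cl$. The uniform boundedness principle gives the second claim.
\end{proof}

\section{The Neumann problem}\label{sec:Neumann}

\subsection{Regularity of the limit problem}

In a Lipschitz domain the functions in $D(A)$ need not belong to $H^2$. We use instead the theorem of Jerison and Kenig \cite{JK1,JK2}; see \cite{MT} for domains of arbitrary topology. If $H\in H^1(\Omega)$ is harmonic, the nontangential maximal function of its gradient satisfies
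\begin{equation}\label{eq:JK}
\|(\nabla H)^*\|_{L^2(\partial\Omega)}\le C\|\partial_\nu H\|_{L^2(\partial\Omega)},\qquad\|(\nabla H)^*\|_{L^2(\partial\Omega)}\le C\|H\|_{H^1(\partial\Omega)},
\end{equation}
whenever the respective right-hand side is finite. We also use Carleson's inequality: if $\Sigma\subset\Omega$ and $|\Sigma\cap B_r(x)|\le\Lambda r^{N-1}$ for all $x\in\partial\Omega$ and $r>0$, then $\int_\Sigma|\nabla H|^2\le C\Lambda\|(\nabla H)^*\|^2_{L^2(\partial\Omega)}$.

\begin{Lemma}\label{lem:reg}
Under $({\rm H}_\gamma)$, $\omega_u(h)\le Ch^\gamma\|\nabla u\|^{2-\gamma}\|\Delta u\|^\gamma$ for all $u\in D(A)$ and $h>0$.
\end{Lemma}

\begin{proof}
We may assume that $u$ has mean zero and $\|\nabla u\|=1$. Put $\lambda=1/\|\Delta u\|$, so that $\lambda\le C$ by Poincar\'e's inequality. We must show $\omega_u(h)\le C(h/\lambda)^\gamma$, and only the case $h\le\lambda$ needs a proof.

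The zero extension $f$ of $-\Delta u$ satisfies
\begin{equation}\label{eq:f}
\|f\|_{H^{-1}(\R^N)}\le C,\qquad\|f\|_{L^2(\R^N)}\le C/\lambda .
\end{equation}
Solve $-\Delta w=f$ in a large ball with zero boundary data, and cut off away from $\overline\Omega$. We obtain $w$ with $\|w\|_{H^1(\R^N)}\le C$ and $\|w\|_{H^2(\R^N)}\le C/\lambda$, such that $H=u-w$ is harmonic in $\Omega$. The multiplicative trace inequality gives $\int_{\partial\Omega}(w^2+|\nabla w|^2)\le C/\lambda$. Hence, by \eqref{eq:JK},
$$
\|(\nabla H)^*\|^2_{L^2(\partial\Omega)}\le C/\lambda,\qquad\|\nabla H\|_{L^2(\Omega)}\le C .
$$

Let $\Sigma\subset\Omega$ satisfy $|\Sigma\cap B_r(x)|\le Ch^\gamma r^{N-\gamma}$ for all $x$ and $r$. We claim that
\begin{equation}\label{eq:Sigma}
\int_\Sigma\big(|\nabla H|^2+|\nabla w|^2\big)\le C(h/\lambda)^\gamma .
\end{equation}
For $w$ this is Lemma~\ref{lem:layer}(i) with $T=\lambda$. The set $\Sigma\cap\{d<\lambda\}$ satisfies Carleson's condition with $\Lambda=Ch^\gamma\lambda^{1-\gamma}$; for $r>\lambda$ one covers $\partial\Omega\cap B_{2r}(x)$ by $C(r/\lambda)^{N-1}$ balls of radius $\lambda$. This bounds the integral of $|\nabla H|^2$ over that set. On $\Sigma\cap\{d\ge\lambda\}$ we use $|\nabla H(y)|^2\le C\lambda^{-N}\int_{B_{\lambda/2}(y)}|\nabla H|^2$ and Fubini's theorem. This proves \eqref{eq:Sigma}.

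The claim applies to $L_h$. It also applies, with $\gamma=1$, to $\Omega\cap\{d\le h\}$ for every $h>0$. The extension by reflection satisfies
$$
\int_{\{d\le2h\}}|\nabla\tilde u|^2\le C\int_{\Omega\cap\{d\le Ch\}}\big(|\nabla u|^2+u^2\big)\le Ch/\lambda,
$$
where Lemma~\ref{lem:layer}(i) is used for the term $u^2$. It remains to estimate the translations. Interior estimates for harmonic functions and a sum over dyadic layers give
$$
\int_{\Omega\cap\{d>h\}}|\nabla^2H|^2\le C\int_{\Omega\cap\{d>h/2\}}d^{-2}|\nabla H|^2\le\frac C{\lambda h}.
$$
Therefore, for $|z|\le h\le\lambda$,
$$
\|\delta_zV\|^2\le4\int_{\Omega\cap\{d\le3h\}}|\nabla u|^2+h^2\int_{\Omega\cap\{d>h\}}|\nabla^2u|^2\le Ch/\lambda .\qedhere
$$
\end{proof}

\subsection{Rescaling the kernel}\label{sec:Nresc}

\begin{proof}[Proof of Theorems \ref{thm:conv} and \ref{thm:rate} for the Neumann problem]
The set $\{\cR g:\|g\|\le1\}$ is relatively compact in $H^1(\Omega)$. The maps $u\mapsto\omega_u(h)^{1/2}$ are uniformly bounded seminorms on $H^1(\Omega)$ which tend to zero pointwise as $h\to0$, so they tend to zero uniformly on this set. Now \eqref{eq:master} and Lemma~\ref{lem:semi}(i) give convergence in operator norm.

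Assume $({\rm H}_\gamma)$, and let $u=\cR g$ with $\|g\|\le1$. Then $\|\nabla u\|\le t^{-1/2}$ and $\|\Delta u\|\le t^{-1}$. By Lemma~\ref{lem:reg}, $t\Theta_u\le C(\eps/\sqrt t)^\gamma$ for $t\ge\eps^2$. Thus
\begin{equation}\label{eq:res}
\|\cR_\eps-\cR\|_{2\to2}\le C(\eps/\sqrt t)^\gamma,
\end{equation}
the case $t<\eps^2$ being trivial. Lemma~\ref{lem:semi}(i) gives \eqref{eq:rate}.

For the lower bound fix $t$, and take $u_i\in C_c^\infty(\Omega)$ equal to $x_i$ near $\overline B$. Lemma~\ref{lem:lower} gives $\sum\|(\cR_\eps-\cR)g_i\|\ge c\eps^\gamma$ for small $\eps$. By \eqref{eq:res}, this remains true with $c/2$ when $g_i$ is replaced by $\chi_{[0,\Lambda]}(tA)g_i$, provided $\Lambda$ is large. We conclude with Lemma~\ref{lem:semi}(ii).
\end{proof}

\begin{Remark}\label{rem:eig}
Let $\lambda_k^\eps$ be the min-max values of $A_\eps$, and $\lambda_k$ the eigenvalues of $A$. Since $\cR$ is compact, \eqref{eq:res} and Weyl's theorem show that the essential spectrum of $A_\eps$ lies above $c\eps^{-\gamma}$ for small $\eps$. Hence, for each $k$ and small $\eps$, the number $\lambda_k^\eps$ is an eigenvalue and $|\lambda_k^\eps-\lambda_k|\le C_k\eps^\gamma$. For concentrated kernels this settles the existence of an eigenfunction, left open in \cite{GQR}, and identifies the exponential decay rate up to $O(\eps^\gamma)$.
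\end{Remark}

\section{The Dirichlet problem}\label{sec:Dirichlet}

Section~\ref{sec:prelim} already covers this problem. In the proof of Lemma~\ref{lem:reg} we no longer subtract the mean, and the only real change is that the zero extension of $-\Delta u$ need not satisfy \eqref{eq:f}.

Let $E$ be Stein's extension operator from $\R^N\setminus\overline\Omega$ to $\R^N$, which is bounded on both $L^2$ and $H^1$ \cite[Chapter VI]{Stein}. Define $f$ by
$$
(f,\varphi)=-\int_\Omega(\varphi-E\varphi)\,\Delta u,\qquad\varphi\in L^2(\R^N).
$$
Then $f=-\Delta u$ in $\Omega$ and $\|f\|\le C\|\Delta u\|$. If $\varphi\in H^1(\R^N)$, then $\varphi-E\varphi\in H_0^1(\Omega)$, and so $|(f,\varphi)|\le C\|\nabla u\|\|\varphi\|_{H^1}$. Thus \eqref{eq:f} holds.

Now $H=-w$ on $\partial\Omega$, and we use the second inequality in \eqref{eq:JK}. The extension $\tilde u$ vanishes outside $\Omega$, so no reflection is needed. The rest of Lemma~\ref{lem:reg}, the proof in Section~\ref{sec:Nresc} and Remark~\ref{rem:eig} apply without change. This completes the proofs of Theorems~\ref{thm:conv} and \ref{thm:rate}.

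\section{Comments on possible extensions}\label{sec:comments}

We close with some questions that our arguments do not settle.

\begin{itemize}
\item We do not know whether the logarithm in Theorem~\ref{thm:time}(c) is necessary, or whether that estimate holds for $p=1$. Our lower bounds concern operator norms, not the distance to the Gaussian for a fixed initial datum.

\item Theorem~\ref{thm:Lp} is restricted to the whole space. A version for smooth bounded domains would require Lemma~\ref{lem:Lip} up to the boundary.

\item For a smooth interface one expects $\eps^{-1}(S_\eps(t)-S(t))u_0$ to have a limit, solving the heat equation with a jump across $\Gamma$. We have determined only the order of the error.
\end{itemize}

\end{document}
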